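\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\up}{\underline{p}}
\newcommand{\ti}{\tilde{\iota}}
\newcommand{\Pk}[1]{\Pi^{\mathrm{pure}}_{#1}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Real and $p$-adic A-packets through standard modules]
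{Comparing Arthur packets of real unitary groups and $p$-adic classical groups
through standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Huang, Xu and Zhao matched the good parity Arthur packets of real unitary
groups with Arthur packets of $p$-adic symplectic and orthogonal groups. We give
a short proof of their theorem, including the compatibility with characters of
component groups. The linear map that matches standard modules intertwines
translation and Jacquet functors, and it carries the span of one packet onto the
span of the other. The packets are then recovered by taking leading terms. The
proof uses neither perverse sheaves nor Kazhdan--Lusztig theory. It removes from
the original argument two hypotheses on unipotent representations and a
conjecture on Lusztig induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

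The local components of discrete automorphic representations of a classical
group fall into finite sets of unitary representations, the Arthur packets
\cite{Art,Mok}. These sets are defined by character identities, and to list
their members is a separate problem.

For real unitary groups the answer is given by cohomological induction. At
regular infinitesimal character one finds the packets of Adams--Johnson
\cite{AJ,AMR}. M{\oe}glin--Renard \cite{MR19} settled the general case, using
the modules $A_\fq(\lambda)$ in the weakly fair range studied by Trapa
\cite{Tra}. For $p$-adic classical groups the answer is due to M{\oe}glin
\cite{M06,M09,M11}; see also \cite{Xu2,At2}. She first treats sufficiently
regular parameters and reaches the others by Jacquet functors.

Deng--Huang--Xu--Zhao \cite{DHXZ} found that the two answers agree under an
explicit map of Langlands parameters. Huang \cite{Hu1} had earlier compared the
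nonvanishing conditions on the two sides. The proof in \cite{DHXZ} relates the
real and $p$-adic stacks of Langlands parameters, and returns to representations
through Kazhdan--Lusztig theory on both sides. It assumes a comparison between
the Langlands correspondences of Arthur and of Lusztig--Solleveld, and a
conjectural adjunction between Jacquet functors and Lusztig induction. One can
also approach the result by combining the geometry of \cite{DHXZ} with the
equality of Arthur packets and microlocal packets. That equality is proved in
\cite{AM} for real unitary groups, and in \cite{CHL} for $p$-adic classical
groups under a twisted Kazhdan--Lusztig hypothesis. We show here that a
calculation in Grothendieck groups is enough.

\subsection{Main results}

Write $F=\Q_p$; after this the letter $p$ is used for signatures. Let
$G=U(\lfloor n/2\rfloor,\lceil n/2\rceil)$, whose pure inner forms are the
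$U(p,q)$ with $p+q=n$. Let $S_m$ be the irreducible representation of $SL_2(\C)$
of dimension $m$. Consider an Arthur parameter $\psi^\R$ of $G$ of good parity,
so that its base change is
\[
BC(\psi^\R)=\bigoplus_{i=1}^r (z/\bar z)^{k_i/2}\boxtimes S_{m_i},
\qquad k_i\in\Z,\quad k_i+m_i\equiv n \bmod 2 .
\]
Fix an integer $\delta$ with $k_i+\delta>m_i$ for all $i$, and put
\[
\psi^F=\bigoplus_{i=1}^r 1_{W_F}\boxtimes S_{k_i+\delta}\boxtimes S_{m_i},
\qquad N=\dim\psi^F .
\]
This is an Arthur parameter of the split group $H$ over $F$, where $H=SO(N+1)$
if $n+\delta$ is odd, $H=Sp(N-1)$ if $n$ and $\delta$ are odd, and $H=O(N)$ if
$n$ and $\delta$ are even. Let $\Pk{\psi^\R}$ and $\Pk{\psi^F}$ be the disjoint
unions of the Arthur packets over the pure inner forms of $G$ and of $H$.

To a Langlands parameter $\phi^\R$ with the infinitesimal character of $\psi^\R$
attach a parameter $\phi^F$ of $H$ by the rule
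\[
BC(\phi^\R)=\bigoplus_{j=1}^n (z/\bar z)^{t_j}(z\bar z)^{s_j}
\quad\longmapsto\quad
\phi^F=\bigoplus_{j=1}^n |\cdot|^{s_j}\boxtimes S_{2t_j+\delta}.
\]
The component group $A_{\phi^\R}$ is a vector space over $\Z/2\Z$, with one
generator for each isomorphism class of summands with $s_j=0$. The same holds
for $A_{\phi^F}$, except that for symplectic $H$ one must pass to the kernel of
the determinant. So characters of $A_{\phi^\R}$ restrict to $A_{\phi^F}$, and
the local Langlands correspondence gives a map $\ti$ on irreducible
representations. Characters of $A_{\psi^\R}$ restrict to $A_{\psi^F}$ in the
same way. We prove the two main theorems of \cite{DHXZ}.

\begin{theorem}[{\cite[Theorem 1.5]{DHXZ}}]\label{thm:packets}
For orthogonal $H$, the map $\ti$ sends $\Pk{\psi^\R}$ bijectively onto
$\Pk{\psi^F}$. For symplectic $H$, it sends the union of the
$\Pi_{\psi^\R}(U(p,q))$ with $p\equiv\frac{n-1}{2}\bmod 2$ bijectively onto
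$\Pk{\psi^F}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{DHXZ}}]\label{thm:characters}
For every $\pi\in\Pk{\psi^\R}$, the character of $A_{\psi^\R}$ that endoscopy
attaches to $\pi$ restricts to the character of $A_{\psi^F}$ attached to
$\ti(\pi)$.
\end{theorem}

\subsection{Strategy of proof}

We keep two ideas from \cite{DHXZ}: to reduce to regular parameters, and to
compare translation functors $T_x$ with Jacquet functors $D_x$. The difficulty
is that $\ti$ is defined on irreducible representations, where these functors
are hard to compute. We work instead with the linear map $\Theta$ that matches
\emph{standard modules}. There are three steps.
\begin{enumerate}
\item On standard modules $T_x$ and $D_x$ obey the same Leibniz rule and the
same tempered formulas. Hence $\Theta T_x=D_x\Theta$
(Theorem~\ref{thm:intertwine}).
\item For a very regular parameter, the span of each packet is a joint kernel of
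these operators, by a dimension count. So $\Theta$ matches the two spans
(Proposition~\ref{prop:span}). Applying the same word in the $T_x$ and in the
$D_x$ extends this to every parameter.
\item A set of irreducible representations is the set of leading terms of its
span, and $\Theta$ acts on leading terms by $\ti$ (Lemma~\ref{lem:lead}).
\end{enumerate}
Thus we never need to know that $\Theta$ preserves irreducibility. That
statement and the comparison of microlocal packets form a separate result
\cite[Theorem 1.11]{DHXZ}, which we neither use nor reprove. No result of
\cite{DHXZ} enters our proof.

For general linear groups, functors matching real and $p$-adic standard modules
appear in \cite{AS,CT,CW}, and Huang \cite{Hu2} showed that the functor of
\cite{CW} intertwines translation and Jacquet functors. The tempered formulas in
step (1) come from Schmid's identity \cite{Sch} over $\R$. Over $F$ they are due
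to Atobe \cite{At1} for symplectic and split odd orthogonal groups. The count in
step (2) is a hands-on case of the calculation of coherent continuation
representations by Barbasch--Vogan \cite{BV}.

\subsection{Standing assumptions on the Langlands correspondence}
\label{ss:assumptions}

The theorems presuppose the Langlands correspondence and the Arthur packets for
the pure inner forms of $H$. Like \cite[\S1.3]{DHXZ}, we take these from Arthur
\cite{Art}, M{\oe}glin--Renard \cite{MR18} and M{\oe}glin, and so inherit their
dependence on the twisted weighted fundamental lemma (see \cite{AGIKMS}). When
$H=O(N)$ we assume, as is done there, that this theory extends from the special
to the full orthogonal groups. We understand the extension to include the
tempered character identities on both components, which define the
correspondence; for the split group see \cite[Theorem 2.2.4]{Art} and
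\cite{Xu1,Xu2}.

We do not assume Hypotheses 1 and 2 of \cite{DHXZ}, the ordinary or twisted
Kazhdan--Lusztig conjecture, or the adjunction conjectured in \cite[\S4]{DHXZ}.
Each result that we quote concerns only one of the two fields.

\section{Standard modules}\label{sec:standard}

Put $\kappa=(\delta-1)/2$ and $\Lambda=\frac{n+\delta}{2}+\Z$, and let
$\Lambda_+$ be the set of positive elements of $\Lambda$. \emph{We add $\kappa$
to every coordinate of an infinitesimal character of $U(p,q)$.} We write
$[B,A]=\{B,B+1,\dots,A\}$. The letter $d$ denotes an integer $\geq0$ with
$d\equiv n \bmod 2$, and $e_1,\dots,e_d$ is the standard basis of $\Z^d$.
Equalities of representations are taken in Grothendieck groups with rational
coefficients, summed over all ranks and pure inner forms. The span of a set $X$
is $\langle X\rangle$. The symbols $\times$ and $\rtimes$ denote normalized
parabolic induction.

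\subsection{Representations of $U(p,q)$}

A sequence $\sigma\in\{\pm1\}^d$ with $p$ plus signs defines a diagonal
Hermitian form, with group $U(p,q)$. Cut $\{1,\dots,d\}$ into consecutive
blocks. Let $\fq=\mathfrak l+\fu$ be the corresponding block upper triangular
subalgebra, and $L=\prod_i U(p_i,q_i)$ its Levi subgroup. For $\nu\in\Lambda^d$,
Weyl's character formula attaches to $\nu-(\kappa,\dots,\kappa)-\rho(\fu)$ a
virtual finite dimensional representation of $L$. Let $\Phi_{\sigma,\fq}(\nu)$
be its image under the Euler characteristic
$\sum_j(-1)^j\mathcal R_\fq^{\ell-j}$ of cohomological induction, where
$\ell=\dim(\fu\cap\mathfrak k)$. Then
\begin{equation}\label{eq:alternating}
\Phi_{\sigma,\fq}(\nu)=0\quad\text{if two coordinates of $\nu$ in the same block
are equal.}
\end{equation}
These virtual representations form a coherent family \cite[\S7.2]{Vog}. Thus
$\Phi_{\sigma,\fq}(\nu)$ has infinitesimal character $\nu$, and for the standard
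representation $V$ we have
\begin{equation}\label{eq:coherent}
\Phi_{\sigma,\fq}(\nu)\otimes V^*=\sum_{j=1}^d\Phi_{\sigma,\fq}(\nu-e_j).
\end{equation}

When all blocks have size one we write $\Phi_\sigma$. For weakly decreasing
$\mu\in\Lambda_+^d$ put
\begin{equation}\label{eq:signs}
\pi^\R(\mu,\epsilon)=\Phi_\sigma(\mu),\qquad\text{where }
\epsilon_j=(-1)^{d+1-j}\sigma_j .
\end{equation}
Call $\epsilon$ \emph{compatible} with $\mu$ if $\mu_i=\mu_j$ implies
$\epsilon_i=\epsilon_j$. If this fails, then $\mu$ is singular for a compact
simple root and $\pi^\R(\mu,\epsilon)=0$. If it holds, then
$\pi^\R(\mu,\epsilon)$ is the limit of discrete series with parameter
$\bigoplus_j(z/\bar z)^{\mu_j-\kappa}$ whose character has value $\epsilon_j$ at
the generator of the $j$-th summand. This is the usual parametrization (see
\cite{MR19}), normalized as in \cite[\S3.1]{DHXZ}.

For $u,v\in\Lambda_+$ let $\Delta^\R(u,v)$ be the character
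$z^{u-\kappa}\bar z^{-(v-\kappa)}$ of $\C^\times$.

\subsection{Representations of $p$-adic symplectic and orthogonal groups}

For $\mu$ as above and compatible $\epsilon$, let $\pi^F(\mu,\epsilon)$ be the
tempered representation with parameter $\bigoplus_j1\boxtimes S_{2\mu_j+1}$ and
character $\epsilon$. It belongs to a pure inner form of a group of the same
type as $H$. For incompatible $\epsilon$ put $\pi^F(\mu,\epsilon)=0$. Let
$\Delta^F(u,v)$ be the Steinberg representation of $GL_{u+v+1}(F)$ twisted by
$|\det|^{(u-v)/2}$.

We identify a summand $|\cdot|^s\boxtimes S_a$ of a Langlands parameter with the
segment of $a$ points centred at $s$. So $\Delta^F(u,v)$ corresponds to
$[-v,u]$. The infinitesimal character of a sum of such summands is the multiset
union of their segments.

\begin{convention}\label{conv}
Suppose that $H$ is symplectic. Then $d$ is odd, and $\epsilon$ and $-\epsilon$
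give the same $p$-adic representation. Until the last paragraph of
Section~\ref{sec:proof} we allow, on both sides, only those $\epsilon$ with
$\prod_j\epsilon_j=1$. By \eqref{eq:signs} this retains exactly the groups
$U(p,q)$ with $q-p\equiv1 \bmod 4$. For $p+q=n$ this is the condition in
Theorem~\ref{thm:packets}. The convention also applies in
Section~\ref{sec:comparison}.
\end{convention}

\subsection{The linear comparison and leading terms}

A \emph{datum} $\gamma$ consists of a multiset of \emph{pairs}
$(u_1,v_1),\dots,(u_l,v_l)$ in $\Lambda_+^2$ with $u_i>v_i$, a weakly decreasing
sequence $\mu\in\Lambda_+^{n-2l}$ of \emph{singletons}, and compatible signs
$\epsilon$. Its \emph{entries} are the $n$ numbers $u_i,v_i,\mu_j$. For
$*\in\{\R,F\}$ form the standard module
\begin{equation}\label{eq:standard}
M^*(\gamma)=\Delta^*(u_1,v_1)\times\dots\times\Delta^*(u_l,v_l)\rtimes
\pi^*(\mu,\epsilon),
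\end{equation}
with the $u_i-v_i$ in decreasing order, and let $\pi^*(\gamma)$ be its Langlands
quotient. Distinct data give distinct representations. The $\pi^\R(\gamma)$ are
all the irreducible representations of the retained groups $U(p,q)$, $p+q=n$,
with infinitesimal character in $\Lambda_+^n$. The definition of $\ti$ reads
\[
\ti\big(\pi^\R(\gamma)\big)=\pi^F(\gamma).
\]

For irreducible $\pi$, let $\ex(\pi)$ be the multiset of nonzero absolute values
of the coordinates of its Langlands exponent. A pair $(u,v)$ contributes
$(u-v)/2$ once to $\ex(\pi^\R(\gamma))$, and $u+v+1$ times to
$\ex(\pi^F(\gamma))$. We order finite multisets lexicographically: $E'<E$ if the
largest number whose multiplicities differ occurs more often in $E$. We use two
classical facts.
\begin{itemize}
\item[(L)] Over either field, $\pi$ occurs once in its standard module. Any
other constituent $\pi'$ has the same infinitesimal character, and
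$\ex(\pi')<\ex(\pi)$.
\item[(Z)] Let $f\colon\Lambda_+\to\Lambda_+$ be strictly increasing, and let it
act on the entries of data. If $\pi^\R(\gamma')$ occurs in $M^\R(\gamma)$, then
$\pi^\R(f\gamma')$ occurs in $M^\R(f\gamma)$.
\end{itemize}
The inequality in (L) is Langlands' lemma \cite[IV.4.13, XI.2.13]{BW}, since the
lexicographic order refines the dominance order; for $O(N)$ one restricts to
$SO(N)$. Over $F$ the infinitesimal character is preserved because it depends
only on the cuspidal support \cite{Xu1,MR18}. Fact (Z) is Zuckerman's
translation principle for two dominant weights with the same stabilizer
\cite{Zuc}, \cite[\S16]{ALTV}.

Fix a total order $\prec$ on the irreducible $p$-adic representations such that
$\ex(\pi')<\ex(\pi)$ implies $\pi'\prec\pi$. Transport it to the
$\pi^\R(\gamma)$ by $\ti$.

\begin{lemma}\label{lem:triangular}
On either side, every constituent $\pi'\neq\pi$ of the standard module of $\pi$
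satisfies $\pi'\prec\pi$.
\end{lemma}

\begin{proof}
Over $F$ this is (L). Let $\pi^\R(\gamma')$ occur in $M^\R(\gamma)$, with
$\gamma'\ne\gamma$. Cancel the pairs common to $\gamma$ and $\gamma'$, and call
the remaining multisets of pairs $Q$ and $Q'$. By (L), $Q$ is not empty. It
suffices to find, for each $(u',v')\in Q'$, some $(u,v)\in Q$ with $u-v>u'-v'$,
for then $\ex(\pi^F(\gamma'))<\ex(\pi^F(\gamma))$.

Take an integer $R$ larger than all entries, and put
$f(y)=y+R\,\mathbf 1_{y>v'}+R\,\mathbf 1_{y\geq u'}$. A pair $(u,v)$ of entries
has $f(u)-f(v)>2R$ exactly when $u\geq u'$ and $v\leq v'$. The pair $(u',v')$
has this property. By (Z) and (L), so does some $(u,v)\in Q$. As $Q$ and $Q'$
are disjoint, $u-v>u'-v'$.
\end{proof}

Only finitely many irreducible representations have a given infinitesimal
character. So we can invert these relations: an irreducible $\pi$ is its
standard module plus a combination of standard modules of representations
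$\pi'\prec\pi$ with the same infinitesimal character. In particular the
$M^\R(\gamma)$ form a basis of the span $\cK$ of the $\pi^\R(\gamma)$. Define an
injective linear map $\Theta$ on $\cK$ by
\[
\Theta\big(M^\R(\gamma)\big)=M^F(\gamma).
\]
For a nonzero virtual representation $w$, let $\lead(w)$ be the largest
irreducible representation that has a nonzero coefficient in $w$.

\begin{lemma}\label{lem:lead}
For nonzero $w\in\cK$ we have $\lead(\Theta w)=\ti(\lead w)$. If $X\subset\cK$
and $Y$ are sets of irreducible representations with
$\Theta\langle X\rangle=\langle Y\rangle$, then $\ti(X)=Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangular}, on either side $\lead(w)$ is the largest
Langlands quotient of a standard module in the expansion of $w$. This gives the
first assertion. The second follows, because any set of irreducible
representations is the set of leading terms of the nonzero elements of its span.
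\end{proof}

\subsection{Translations and derivatives}

Let $x\in\Lambda$ with $x>1$. Suppose that a representation $\pi$ of $U(p,q)$
has infinitesimal character $\nu$. If $\nu_j=x$ for some $j$, let $T_x\pi$ be
the component of $\pi\otimes V^*$ with infinitesimal character $\nu-e_j$.
Otherwise put $T_x\pi=0$. The operator $T_x$ preserves $\cK$. The weights
$\nu-e_i$ and $\nu-e_j$ are permutations of each other only if $\nu_i=\nu_j$, so
\eqref{eq:coherent} gives
\begin{equation}\label{eq:T}
T_x\Phi_{\sigma,\fq}(\nu)=\sum_{j:\ \nu_j=x}\Phi_{\sigma,\fq}(\nu-e_j).
\end{equation}
For a $p$-adic representation $\pi$, take the normalized Jacquet module for the
maximal parabolic subgroup with general linear factor $GL_1(F)$. Let $D_x\pi$ be
its component on which $GL_1(F)$ has generalized eigencharacter $|\cdot|^x$.

The next two statements are proved in Section~\ref{sec:comparison}.

\begin{proposition}\label{prop:rules}
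The following rules hold over $\R$ with $E_x=T_x$, and over $F$ with $E_x=D_x$.
Here $u,v\in\Lambda_+$ are arbitrary and $\epsilon$ is compatible with $\mu$.
\begin{enumerate}
\item The operators $\Delta(u,v)\rtimes(\cdot)$ commute with one another and are
symmetric in $u,v$.
\item $\Delta(u,u)\rtimes\pi(\mu,\epsilon)
=\pi(\tilde\mu,\epsilon^+)+\pi(\tilde\mu,\epsilon^-)$, where
$(\tilde\mu,\epsilon^\pm)$ is obtained by inserting two adjacent copies of $u$,
both with sign $\pm$.
\item $E_x(\Delta(u,v)\rtimes\pi)=\mathbf 1_{u=x}\,\Delta(u-1,v)\rtimes\pi
+\mathbf 1_{v=x}\,\Delta(u,v-1)\rtimes\pi+\Delta(u,v)\rtimes E_x\pi$.
\item If $x$ does not occur in $\mu$, then $E_x\pi(\mu,\epsilon)=0$. If it
occurs only in position $j$, then $E_x\pi(\mu,\epsilon)=\pi(\mu-e_j,\epsilon)$.
\item If $x$ occurs exactly in positions $j$ and $j+1$, then
\[
E_x\pi(\mu,\epsilon)=\Delta(x,x-1)\rtimes\pi(\mu^\circ,\epsilon^\circ)
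+\pi(\mu',\epsilon)-\pi(\mu',\epsilon').
\]
Here $\mu'=\mu-e_{j+1}$, the superscript $\circ$ deletes positions $j,j+1$, and
$\epsilon'$ is $\epsilon$ with the signs in these two positions reversed.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:intertwine}
For $x\in\Lambda$ with $x>1$, we have $\Theta\circ T_x=D_x\circ\Theta$ on $\cK$.
\end{theorem}

\section{Proof of Theorems \ref{thm:packets} and \ref{thm:characters}}
\label{sec:proof}

Write $\psi$ for the pair $(\psi^\R,\psi^F)$. Number its summands so that
$k_1\geq\dots\geq k_r$, with $m_i\geq m_{i+1}$ when $k_i=k_{i+1}$. Put
$B_i=(k_i+\delta-m_i)/2\in\Lambda_+$ and $A_i=B_i+m_i-1$. We call the
$[B_i,A_i]$ the \emph{intervals} of $\psi$. The infinitesimal character of
$\psi^\R$ is
\[
\nu_\psi=(A_1,A_1-1,\dots,B_1,\ \dots,\ A_r,A_r-1,\dots,B_r).
\]
Let $\fq$ have blocks $J_1,\dots,J_r$ of sizes $m_1,\dots,m_r$. Let $\cP$ be the
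set of integer sequences $\up=(p_i)$ with $0\leq p_i\leq m_i$, subject to
$\sum p_i\equiv\frac{n-1}2\bmod 2$ if $H$ is symplectic. For $\up\in\cP$ put
$q_i=m_i-p_i$, choose any $\sigma$ with $p_i$ plus signs in $J_i$, and set
\[
\cA(\psi,\up)=\Phi_{\sigma,\fq}(\nu_\psi).
\]
Our numbering puts us in the weakly fair range. So only the degree $\ell$
contributes, and $\cA(\psi,\up)$ is a module $A_\fq(\lambda)$ \cite{KV}.

\begin{theorem}[{M{\oe}glin--Renard \cite{MR19}, Trapa \cite{Tra}}]\label{thm:MR}
Each $\cA(\psi,\up)$ is irreducible or zero. The nonzero ones are pairwise
distinct, and they form $\Pk{\psi^\R}$. At the generator of the $i$-th summand,
the character attached to a nonzero $\cA(\psi,\up)$ has the value
\begin{equation}\label{eq:character}
\prod_{j\in J_i}(-1)^{n+1-j}\sigma_j .
\end{equation}
\end{theorem}

Here and below $\Pk{\psi^\R}$ is cut down by Convention~\ref{conv}.

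\subsection{Very regular case}

In this subsection $\psi$ is \emph{very regular}, meaning that
$B_i-A_{i+1}\geq2n$ for $1\leq i\leq r$, where $A_{r+1}=0$. Let $\Gamma$ be the
set of data whose entries are the coordinates of $\nu_\psi$, and in which each
pair lies within one interval. Call $\gamma\in\Gamma$ \emph{special} if, for
each $i$, the pairs in $[B_i,A_i]$ are the $(A_i-j,B_i+j)$ with $0\leq j<l_i$
for some $l_i\leq m_i/2$, and the signs of the singletons in $[B_i,A_i]$
alternate.

\begin{theorem}[{M{\oe}glin \cite{M09,M06}; see \cite[\S\S7--8]{Xu2}}]
\label{thm:DDR}
The packet $\Pk{\psi^F}$ consists of the $\pi^F(\gamma)$ with $\gamma$ special.
At the generator of the $i$-th summand, the character attached to
$\pi^F(\gamma)$ is the product of the signs of the singletons in $[B_i,A_i]$.
Moreover $D_x\pi^F(\gamma)=0$ unless $x$ is one of the $B_i$.
\end{theorem}

\begin{lemma}\label{lem:regular}
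The map $\up\mapsto\ti(\cA(\psi,\up))$ is a bijection from $\cP$ to
$\Pk{\psi^F}$. The character attached to $\ti(\cA(\psi,\up))$ is given by
\eqref{eq:character}.
\end{lemma}

\begin{proof}
We are in the good range. There $A_\fq(\lambda)$ is nonzero, and its Langlands
data are carried by a maximally split Cartan subgroup of $L$. The exponent is
the half sum of the positive restricted roots of $L$. The Harish-Chandra
parameter of the discrete series is the restriction of $\lambda+\rho$ to the
compact part, for a positive system that contains the roots of $\fu$ and is
compatible with those restricted roots \cite[Theorem 6.16]{VZ},
\cite[Corollary 11.219]{KV}.

In $U(p_i,q_i)$ this Cartan subgroup is
$(\C^\times)^{l_i}\times U(1)^{m_i-2l_i}$, with $l_i=\min(p_i,q_i)$. The factors
$\C^\times$ carry the coordinates $(A_i-j,B_i+j)$, $0\leq j<l_i$. The factors
$U(1)$ carry the other coordinates, and act on lines of sign $\sgn(p_i-q_i)$. So
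by \eqref{eq:signs} we have $\cA(\psi,\up)=\pi^\R(\gamma)$ with $\gamma$
special, and each special $\gamma$ arises exactly once.

To compare characters, let $\sigma$ begin in each block with $l_i$ couples
$(+,-)$. Each couple contributes $1$ to \eqref{eq:character}. Deleting couples
does not change the parity of the number of positions to the right of a given
one. So the other factors of \eqref{eq:character} are the signs of the
singletons of $\gamma$ in $[B_i,A_i]$.
\end{proof}

\begin{proposition}\label{prop:span}
For very regular $\psi$ we have
$\Theta\langle\Pk{\psi^\R}\rangle=\langle\Pk{\psi^F}\rangle$.
\end{proposition}

\begin{proof}
Call $x$ \emph{inner} if $x$ and $x-1$ lie in the same interval. Put
\[
\cW=\langle M^\R(\gamma):\gamma\in\Gamma\rangle,\qquad
\cN=\{w\in\cW:\ T_xw=0\text{ for all inner }x\}.
\]
By Lemma~\ref{lem:regular} both packets have $|\cP|$ elements. So it suffices to
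show that they lie in $\cN$ and $\Theta\cN$ respectively, and that
$\dim\cN\leq|\cP|$.

\emph{The packets lie in $\cN$ and $\Theta\cN$.} Expand a member of either
packet in standard modules. By (L), each module that occurs has the
infinitesimal character of the packet, and all its exponents are at most
$(n-1)/2$. Over $\R$ it is therefore some $M^\R(\gamma)$ with entries $\nu_\psi$
and with $u-v<n$ for every pair. This forces $\gamma\in\Gamma$.

Over $F$ its parameter is a multiset of segments whose centres have absolute
value at most $(n-1)/2$. Their union is the union of the $[-u,u]$, for $u$ in
$\nu_\psi$. So each $y\in\Lambda$ with $|y|\leq B_r$ lies in exactly $n$
segments. Since $B_r\geq2n$, the $n$ segments through $B_r$ contain all
$y\in\Lambda$ with $|y|\leq n$. Every segment contains such a point, so there
are no further segments. Thus the parameter consists of $n$ segments $[-v,u]$
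with $u,v\in\Lambda_+$. Counting the segments through each $y\in\Lambda_+$ shows
that the right ends $u$ are the coordinates of $\nu_\psi$. By self-duality
$[-u,v]$ occurs together with $[-v,u]$. So the module is some $M^F(\gamma)$ with
entries $\nu_\psi$, and $\gamma\in\Gamma$ as before.

Hence the packets lie in $\cW$ and $\Theta\cW$. For inner $x$, the operator
$T_x$ kills the real packet by \eqref{eq:T} and \eqref{eq:alternating}, and
$D_x$ kills the $p$-adic packet by Theorem~\ref{thm:DDR}. The claim follows from
Theorem~\ref{thm:intertwine} and the injectivity of $\Theta$.

\emph{The dimension of $\cN$.} Let
$w=\sum_{\gamma\in\Gamma}c(\gamma)M^\R(\gamma)$ lie in $\cN$, and let $x$ be
inner. By rules (3) and (4) of Proposition~\ref{prop:rules}, $T_x$ acts on
\eqref{eq:standard} by replacing the entry $x$ with $x-1$. If $(x,x-1)$ was a
pair, rule (2) splits the result into two standard modules. The vanishing of the
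coefficients of $T_xw$ gives two kinds of relation.
\begin{itemize}
\item[(a)] Suppose that $x$ belongs to a pair of $\gamma$ other than $(x,x-1)$.
Let $\gamma'$ be obtained by exchanging the entries $x$ and $x-1$. Then
$c(\gamma)+c(\gamma')=0$.
\item[(b)] Suppose that $(x,x-1)$ is a pair of $\gamma$. Let $\gamma_\pm$ be
obtained by replacing it with two singletons, both of sign $\pm$. Then
$c(\gamma)+c(\gamma_+)=c(\gamma)+c(\gamma_-)=0$.
\end{itemize}
Using (a) we can shorten a chosen pair without changing the number of pairs,
until (b) removes it. So $w$ is determined by its coefficients at the data
without pairs. Index these data by $\sigma\in\{\pm1\}^n$ as in \eqref{eq:signs}.
The equality $c(\gamma_+)=c(\gamma_-)$ says that $c$ is unchanged when two
adjacent opposite signs of $\sigma$ in one block are exchanged. So $c(\sigma)$
depends only on the number of plus signs in each block, and
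$\dim\cN\leq|\cP|$.
\end{proof}

\subsection{General case}

Now let $\psi$ be arbitrary. Choose integers $t_1\gg\dots\gg t_r\gg0$. Replacing
$k_i$ by $k_i+2t_i$ gives a very regular parameter $\psi_\gg$, with intervals
$[B_i+t_i,A_i+t_i]$. We return from $\psi_\gg$ to $\psi$ by lowering the $r$-th
interval $t_r$ times, then the $(r-1)$-th interval $t_{r-1}$ times, and so on.
To a single step $[B+1,A+1]\rightsquigarrow[B,A]$ attach the operators
\[
T_{A+1}\circ\dots\circ T_{B+1}\qquad\text{and}\qquad
D_{A+1}\circ\dots\circ D_{B+1}.
\]
Let $T$ and $D$ be their composites over all the steps. Every index exceeds $1$,
because $B_i>0$. So $\Theta\circ T=D\circ\Theta$ by
Theorem~\ref{thm:intertwine}.

\begin{theorem}[{M{\oe}glin \cite{M06,M11}; see \cite[\S8]{Xu2}}]\label{thm:M}
For $\pi\in\Pk{\psi^F_\gg}$, the representation $D\pi$ is irreducible or zero.
The nonzero $D\pi$ are pairwise distinct, and they form $\Pk{\psi^F}$. If
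$D\pi\neq0$, its character pulls back to that of $\pi$ under the natural
surjection $A_{\psi_\gg^F}\to A_{\psi^F}$.
\end{theorem}

For a general order on the summands, the last assertion involves the sign
character $\varepsilon^{M/W}$ of \cite{Xu2}; see also \cite[\S3]{At2}. That
character is trivial here, because $k_i+\delta>m_i$ for all $i$ and the summands
are ordered by $k_i$.

\begin{lemma}\label{lem:word}
For all $\up\in\cP$ we have $T\cA(\psi_\gg,\up)=\cA(\psi,\up)$.
\end{lemma}

\begin{proof}
Consider a step that lowers the $i$-th interval from $[B+1,A+1]$ to $[B,A]$, and
let $\nu$ be the weight before this step. By \eqref{eq:T}, the operator of the
step sends $\Phi_{\sigma,\fq}(\nu)$ to a sum of terms
$\Phi_{\sigma,\fq}(\nu')$. There is one term for each way of choosing, for every
$x\in[B+1,A+1]$, a coordinate of $\nu$ equal to $x$, and $\nu'$ is obtained by
lowering the chosen coordinates by $1$. By \eqref{eq:alternating}, in a nonzero
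term every chosen coordinate forces all smaller coordinates of its block to be
chosen.

Let $J_h$ be the block in which $A+1$ is chosen. We cannot have $h<i$, since
those blocks still lie above $A+1$. If $h>i$, then $A_h\geq A+1>A_i$ and
$B_h\geq B+1>B_i$. This gives $k_h>k_i$, contrary to our numbering. So $h=i$,
and the chosen coordinates are exactly those of $J_i$. Performing all the steps
turns $\nu_{\psi_\gg}$ into $\nu_\psi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:packets} and \ref{thm:characters}]
List $\Pk{\psi_\gg^\R}$ as $\pi_1\prec\pi_2\prec\cdots$, and put
$\pi_j'=\ti(\pi_j)$. By Lemma~\ref{lem:regular}, the $\pi'_j$ form
$\Pk{\psi_\gg^F}$. By Proposition~\ref{prop:span}, $\Theta$ matches the spans of
these two packets. It respects leading terms, so
$\Theta\langle\pi_1,\dots,\pi_j\rangle=\langle\pi'_1,\dots,\pi'_j\rangle$ for
every $j$. Since $\Theta T=D\Theta$, we get
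$\Theta\langle X_j\rangle=\langle Y_j\rangle$, where
\[
X_j=\{T\pi_1,\dots,T\pi_j\}\setminus\{0\},\qquad
Y_j=\{D\pi'_1,\dots,D\pi'_j\}\setminus\{0\}.
\]
By Lemma~\ref{lem:word} and Theorems \ref{thm:MR} and \ref{thm:M}, these are
sets of irreducible representations, and for $j=|\cP|$ they are $\Pk{\psi^\R}$
and $\Pk{\psi^F}$. Lemma~\ref{lem:lead} gives $\ti(X_j)=Y_j$. Under
Convention~\ref{conv} the map $\ti$ is injective, so Theorem~\ref{thm:packets}
is proved.

The nonzero $T\pi_j$ are pairwise distinct, and so are the nonzero $D\pi_j'$.
Comparing $j$ with $j-1$, we see that $T\pi_j$ and $D\pi_j'$ vanish together,
and that otherwise $\ti(T\pi_j)=D\pi'_j$. Write $\pi_j=\cA(\psi_\gg,\up)$. The
character of $T\pi_j=\cA(\psi,\up)$ is given by \eqref{eq:character}. So is that
of $D\pi'_j$, by Lemma~\ref{lem:regular} and Theorem~\ref{thm:M}. This proves
Theorem~\ref{thm:characters} for the groups retained in Convention~\ref{conv}.

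For symplectic $H$, the other groups are reached by changing $\sigma$ to
$-\sigma$. This reverses all signs of a datum, so it does not affect $\ti$. It
multiplies \eqref{eq:character} by $(-1)^{m_i}=(-1)^{(k_i+\delta)m_i}$. This is
the determinant character, which is trivial on $A_{\psi^F}$. So
Theorem~\ref{thm:characters} holds for these groups too.
\end{proof}

\section{Comparing translation and Jacquet functors}\label{sec:comparison}

It remains to prove Proposition~\ref{prop:rules} and
Theorem~\ref{thm:intertwine}. Nothing from Section~\ref{sec:proof} is used. Over
both fields, rule (1) holds because the character of an induced representation
depends only on the conjugacy class of the inducing data.

\begin{proof}[Proof of Proposition \ref{prop:rules} over $\R$]
The restriction of $V^*$ to the Levi subgroup $\C^\times\times U(p-1,q-1)$ is
$z^{-1}\oplus\bar z\oplus V_0^*$, where $V_0$ is the standard representation of
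the second factor. Hence
\[
(\Delta(u,v)\rtimes\pi)\otimes V^*=\Delta(u-1,v)\rtimes\pi
+\Delta(u,v-1)\rtimes\pi+\Delta(u,v)\rtimes(\pi\otimes V_0^*).
\]
Sorting by infinitesimal character gives (3). Rule (4) is a case of
\eqref{eq:T}.

Let $w_j$ exchange positions $j$ and $j+1$. If $\sigma_j\neq\sigma_{j+1}$, the
simple root $e_j-e_{j+1}$ is noncompact. Schmid's identity \cite{Sch},
\cite[\S8.4]{Vog} then states that, for weakly decreasing $\nu$,
\begin{equation}\label{eq:Schmid}
\Phi_\sigma(w_j\nu)+\Phi_{w_j\sigma}(\nu)
=\Delta(\nu_j,\nu_{j+1})\rtimes\Phi_{\sigma^\circ}(\nu^\circ).
\end{equation}
Under \eqref{eq:signs} the hypothesis reads $\epsilon_j=\epsilon_{j+1}$, and
$w_j\sigma$ and $\sigma^\circ$ correspond to $\epsilon'$ and $\epsilon^\circ$.
The case $\nu_j=\nu_{j+1}$ is (2). In the situation of (5), formula \eqref{eq:T}
gives $T_x\pi(\mu,\epsilon)=\Phi_\sigma(\mu')+\Phi_\sigma(w_j\mu')$. Now apply
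\eqref{eq:Schmid} with $\nu=\mu'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rules} over $F$]
Rule (2) is the description of tempered packets by induction, which is part of
the Langlands correspondence \cite[\S2.4]{Art}, \cite{MR18}. Rule (3) is the
$GL_1$-component of Tadi\'c's formula \cite{Tad,MT}. For symplectic and split
odd orthogonal groups, (4) and (5) are in \cite[\S4.1]{At1}. To cover all our
groups, we derive them by the endoscopic method used for discrete series in
\cite{Xu1,MR18}.

For a sequence $\nu$ in $\Lambda_+$ of any length, let $\Sigma(\nu)$ be the
stable tempered character with parameter $\bigoplus_j1\boxtimes S_{2\nu_j+1}$,
on the split classical group for which this parameter has good parity. For
$J\subseteq\{1,\dots,d\}$ put $\epsilon_J=\prod_{j\in J}\epsilon_j$ and
$\pi_J(\mu)=\sum_\epsilon\epsilon_J\,\pi(\mu,\epsilon)$. We quote three facts.
\begin{itemize}
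\item On each pure inner form, $\pi_J(\mu)$ is the endoscopic transfer of
$\Sigma(\mu_J)\otimes\Sigma(\mu_{J^c})$ \cite{Art,MR18}. For $O(N)$ and odd
$|J|$ this is twisted transfer to the nonidentity component; see
\S\ref{ss:assumptions}. We include in the transfer the Kottwitz sign, and a
factor $2$ for $O(N)$. Neither changes under passage to the Levi subgroup that
defines $D_x$.
\item Transfer commutes with Jacquet modules, so it carries
$D_x\otimes1+1\otimes D_x$ to $D_x$ \cite{Hir}, \cite[\S6, Appendix C]{Xu1},
\cite{MR18}.
\item $D_x\Sigma(\nu)=0$ if $x$ does not occur in $\nu$, and
$D_x\Sigma(\nu)=\Sigma(\nu-e_j)$ if it occurs only in position $j$. For $\nu$
without repetitions this is \cite[\S7]{Xu1}. The general case follows from (3),
since inserting two copies of $y\neq x$ applies $\Delta(y,y)\rtimes(\cdot)$.
\end{itemize}
In the two situations of (4), these facts give $D_x\pi_J(\mu)=0$ and
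$D_x\pi_J(\mu)=\pi_J(\mu-e_j)$ respectively, for all $J$. Fourier inversion in
$\epsilon$ proves (4).

In the situation of (5), let $J$ contain exactly one of $j$ and $j+1$. Then $x$
occurs once in each factor, so $D_x\pi_J(\mu)=\pi_J(\mu')+\pi_{w_jJ}(\mu')$.
Equivalently, $\sum_\epsilon\epsilon_J\,g(\epsilon)=0$, where
\[
g(\epsilon)=D_x\pi(\mu,\epsilon)-(1+\epsilon_j\epsilon_{j+1})\,\pi(\mu',\epsilon).
\]
These $J$ give all the characters of the group of sign sequences that are odd
under $\epsilon\mapsto\epsilon'$. Hence $g(\epsilon)=g(\epsilon')$. For
compatible $\epsilon$ we have $\epsilon_j=\epsilon_{j+1}$, and this reads
\[
D_x\pi(\mu,\epsilon)-D_x\pi(\mu,\epsilon')
=2\pi(\mu',\epsilon)-2\pi(\mu',\epsilon').
\]
On the other hand, rules (1)--(4) give
\[
D_x\pi(\mu,\epsilon)+D_x\pi(\mu,\epsilon')
=D_x\big(\Delta(x,x)\rtimes\pi(\mu^\circ,\epsilon^\circ)\big)
=2\,\Delta(x,x-1)\rtimes\pi(\mu^\circ,\epsilon^\circ).
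\]
Adding the two equations proves (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intertwine}]
Consider the products \eqref{eq:standard} with arbitrary $u_i,v_i\in\Lambda_+$.
By rules (1) and (2), $\Theta$ sends each such real product to the $p$-adic
product with the same entries and signs. If $x$ occurs at least three times in
$\mu$, rule (2) writes a nonzero $\pi(\mu,\epsilon)$ as
$\Delta(x,x)\rtimes\pi(\mu^\circ,\epsilon^\circ)$, with two copies of $x$
removed; the other term in (2) is incompatible. So $\cK$ is spanned by the
products in which $x$ occurs at most twice in $\mu$. On these, rules (3)--(5)
compute $T_x$ and $D_x$ by the same formula.
\end{proof}

\end{document}
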